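# A Dynamic Algorithm for Submodular Maximization over Matroids and Matchoids against an Adaptive Adversary

Claude

*Autonomous unpublished manuscript*

## Abstract

We study monotone submodular maximization under a matroid constraint, and more generally a $p$-matchoid constraint, while elements are inserted and deleted. The known polylogarithmic query bounds for matroids and matchings are amortized and require an oblivious adversary. For general $p$-matchoids, the known bounds are polynomial in the rank. We give a randomized algorithm that maintains a $(4p+\epsilon)$-approximation with $\mathrm{poly}(p,\log n,\epsilon^{-1})$ value and independence queries per update in the worst case. It works against an adaptive adversary that sees all of its past random bits. For matchings, we also improve the ratio attainable with polylogarithmic query complexity from $8+\epsilon$ to $3+2\sqrt2+\epsilon$.

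## 1 Introduction

Many selection tasks, such as summarization, recommendation and assignment, maximize a monotone submodular function subject to quotas. A matroid describes one system of quotas, and a $p$-matchoid describes several overlapping ones. When the available items change, we would like to keep a good selection without solving the problem again.

**Definition 1.1 (Dynamic submodular maximization over a $p$-matchoid).** Fix a monotone submodular function $f:2^{\mathcal V}\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. Fix also matroids $\mathcal M_i$ on sets $N_i\subseteq\mathcal V$, such that each element lies in at most $p$ of the $N_i$. A set $S$ is *feasible* if $S\cap N_i$ is independent in $\mathcal M_i$ for every $i$.

Starting from $V_0=\emptyset$, each update inserts or deletes one element. After update $t$, the algorithm reports a feasible subset $S_t$ of the current set $V_t$. It is *$\alpha$-approximate* if $\alpha f(S_t)\ge\mathrm{OPT}_t$, the largest value of a feasible subset of $V_t$. The parameter $n$ bounds both $|\mathcal V|$ and the number of updates.

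The case $p=1$ is a matroid constraint. The case $p=2$ includes matchings and the intersection of two matroids.

Polylogarithmic query complexity was recently obtained for matchings [4] and for matroids [7]. Both algorithms assume an *oblivious* adversary, which fixes the updates in advance. They rely on the adversary not knowing which elements were sampled into the solution. That assumption fails whenever the solution influences the data, for example when recommended items sell out.

We allow an *adaptive* adversary. It has unbounded computational power, and it chooses each update after seeing all earlier outputs and random bits. We address two questions that the earlier work leaves open. Is polylogarithmic query complexity possible for matroids against such an adversary? Is it possible for $p$-matchoids against any adversary?

### 1.1 Our Contribution

We answer both questions affirmatively.

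**Theorem 1.2.** *For every $0<\epsilon\le1$, there is an algorithm for dynamic submodular maximization over a $p$-matchoid that makes $\mathrm{poly}(p,\log n,\epsilon^{-1})$ value and independence queries per update in the worst case. Against any adaptive adversary, with probability at least $1-1/n$, all of its outputs are $(4p+\epsilon)$-approximate.*

**Theorem 1.3.** *Suppose the elements are edges with at most $p$ vertices each, and the feasible sets are the matchings. Then the same guarantees hold with ratio $(1+\sqrt p)^2+\epsilon$. For graphs, the ratio is $3+2\sqrt2+\epsilon$, and each update uses $O(\epsilon^{-6}\log^4n)$ value queries.*

In the following comparison, $k$ is the rank.

| Constraint | Source | Ratio | Queries per update | Adversary |
|---|---|---|---|---|
| matroid | [3] | $4+\epsilon$ | $\tilde O(k)$, expected | oblivious |
| matroid | [7] | $4+\epsilon$ | polylog, expected amortized | oblivious |
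| $p$-matchoid | [6] | $O(p)$ | $\mathrm{poly}(k)$, expected amortized | oblivious |
| matching | [4] | $8+\epsilon$ | polylog, expected amortized | oblivious |
| $p$-matchoid | Theorem 1.2 | $4p+\epsilon$ | $\mathrm{poly}(p,\log n)$, worst case | adaptive |
| matching | Theorem 1.3 | $5.83+\epsilon$ | polylog, worst case | adaptive |

Our starting point is the leveled structure that Banihashem, Goudarzi, Hajiaghayi, Jabbarzade and Monemizadeh [5] designed for weighted submodular cover, building on [2, 21, 23]. Its levels filter elements against a growing reference set that retains deleted elements. Each level spreads its contribution over a large pool, so it can remain stale until many updates accumulate. In [5], the spreading comes from a hidden uniform sample of a bucket.

We store the sampling distribution itself and cap the expected contribution of each element. Three further steps are then needed.

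1. Expected marginal gains cannot be estimated with few samples. We show that a truncated mean can replace them.
2. Independence in a random set is expensive to test. We price elements using nested packings of independent sets instead.
3. Extracting a feasible set from a fresh sample costs about $k$ independence queries. We therefore toss the coins of low-value elements early. Their outcome is concentrated enough to withstand every choice the adversary can make before they are tossed again.

## 2 Related Work

**Dynamic submodular maximization.** The first algorithms, for a cardinality constraint, are due to Lattanzi et al. [21] and Monemizadeh [23]; see also [2]. Chen and Peng [12] showed that ratios below $2$ require polynomial query complexity. Matroids were treated in [3, 13] with bounds polynomial in $k$. The rank-independent algorithm of [7] is the closest work to ours. The $p$-matchoid algorithm of [6] also handles non-monotone objectives, which ours does not.

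**Streaming algorithms.** Our acceptance rules are fractional versions of streaming rules. The ratio $4p$ comes from Chakrabarti and Kale [9] and Chekuri, Gupta and Quanrud [10]. The ratio $3+2\sqrt2$ comes from Levin and Wajc [22], who build on the local-ratio stack of Paz and Schwartzman [25]. Better ratios are known in insertion-only streams for matroids [14] and matchings [17].

Feldman et al. [14] also use a fractional reference and one independent set per threshold. Water-filling prices for matroids appear in [19]. Analyzing monotone contention resolution through a correlation inequality is due to Chekuri, Vondrák and Zenklusen [11].

**Robust algorithms.** Deletion-robust maximization [1, 20] prepares for a bounded number of deletions. For linear objectives, Wajc [26] withstands an adaptive adversary by repeatedly sampling a fractional matching. Our union bound over short futures is in the spirit of the computation-paths method [8]. Rebuilding in the background goes back to [24].

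## 3 Preliminaries

**Notation.** We write $f(e\mid S)=f(S\cup\{e\})-f(S)$. The constant $C$ is absolute and sufficiently large.

**Submodular functions.** Submodularity says that $f(e\mid S)$ does not increase as $S$ grows. If $f$ is monotone and submodular, so is $\min\{f,v\}$.

**Matroids.** Let $\Gamma(e)=\{i:e\in N_i\}$. This list is given when $e$ is inserted. For an independent set $I$, one query decides whether $e\in\mathrm{span}_i(I)$.

**Probability.** Besides Chernoff bounds, we use two results.

- *Harris's inequality* [18]. Two nonincreasing functions of independent coins have nonnegative covariance.
- *Freedman's inequality* [16]. Suppose a martingale has increments of absolute value at most $b$, and its conditional variances sum to at most $s^2$. Then it ends at least $\lambda$ below its initial value with probability at most $\exp(-\lambda^2/(2s^2+2b\lambda/3))$.

**Update time.** As in [3, 5], we count oracle queries. The remaining computation is polynomial, and we do not claim that it is polylogarithmic. As in [5], a query may contain elements that were inserted and later deleted. Matchings need no independence queries, since the edges are explicit.

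## 4 Dynamic Algorithm

### 4.1 Setting

For matchoids, let $\alpha=4p$ and $\beta=2$. For matchings, let $\alpha=(1+\sqrt p)^2$ and $\beta=1+1/\sqrt p$. In both cases $4\le\alpha\le4p$. Set

$$\delta=\frac{\epsilon}{200p^2},\quad M=\delta^{-2},\quad T=\lfloor\log_2n\rfloor+1,\quad K=\frac{7T}{\delta},\quad P=Cp^2\delta^{-7}T^3\log n .$$

We may assume $\delta\ge1/n$. Otherwise we can afford to rerun the $(p+1)$-approximate greedy algorithm [15] after every update.

### 4.2 Overview of the Algorithm

The reference is an ordered list $G$ of *tokens*. A token $a=(e_a,\mu_a,g_a)$ consists of an element, a probability, and a *label* that estimates its marginal gain. An element may have several tokens.

Token $a$ carries a coin that lands heads with probability $\mu_a$. A *sample* of $G$ is the set of heads when all coins are tossed afresh, independently. For $B\subseteq G$, we use the following notation:

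- $f(B)$ is the value of the set of elements of $B$;
- $g(B)=\sum_{a\in B}g_a$;
- $B_{<a}$ is the set of tokens of $B$ that precede $a$.

The *weight* of the list is $W=\sum_{a\in G}\mu_ag_a$.

An element receives a token when its label is large compared with its *price*. Level $\ell$ is rebuilt every $2^\ell$ updates, and it caps $\mu_ag_a$ at a value proportional to $2^{-\ell}$. Only elements that reach the cap pass to level $\ell-1$, where the cap is larger. The cap thus bounds both the size of the next level and the damage done by deletions.

### 4.3 Parallel Runs

There is one run for each $v=(1+\delta)^i$, $i\in\mathbb Z$, created when first needed. An update to $e$ is sent to the $O(\delta^{-1}\log n)$ runs with $\delta v/n\le f(\{e\})\le v$. Each run stores a solution together with its value, and we report the best stored solution.

Within a run, time counts only the updates sent to it, $V_t$ denotes its own current elements, and $f$ stands for $\min\{f,v\}$. The run uses:

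- the grid $\gamma_0=0$ and $\gamma_j=(\delta v/n)(1+\delta)^{j-1}$ for $1\le j\le J$, where $J=O(\delta^{-1}\log n)$ is the first index with $\gamma_J>v$;
- the gaps $\Delta_j=\gamma_j-\gamma_{j-1}$;
- the caps $c_0=v$ and $c_\ell=\delta v/(3T2^\ell)$ for $\ell\ge1$.

### 4.4 Data Structure Construction

For each level $0\le\ell<T$ and each positive multiple $s$ of $2^\ell$, there is a state $\sigma(\ell,s)$ with *timestamp* $s$. It holds a list $G$, a set $Q$ of *pending* elements, and prices $\pi$. For matchoids it also holds the outcomes of some coins.

Let $s'$ be the largest multiple of $2^{\ell+1}$ that is at most $s-2^{\ell+1}$. If $s'>0$, the *parent* of $\sigma(\ell,s)$ is $\sigma(\ell+1,s')$. Otherwise the parent is the empty state, and we set $s'=0$. In both cases $s-s'\le3\cdot2^\ell$. Summing these gaps gives

$$\text{the level-}\ell\text{ ancestor of }\sigma(0,t)\text{ has timestamp greater than }t-3\cdot2^\ell. \tag{1}$$

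**Algorithm 1: Build$(\ell,s)$**

1. Copy the parent state.
2. Set $L\gets\big(Q\cup\{\text{elements inserted during }(s',s]\}\big)\cap V_s$ and $Q\gets\emptyset$.
3. For each $e\in L$:
   - Set $g\gets\mathrm{Label}(e,G)$.
   - If $g=0$ or $g<\beta\pi(e)$, *reject* $e$.
   - Otherwise set $\mu\gets\min\{1,c_\ell/g\}$, append $(e,\mu,g)$ to $G$, and update the prices. If $\mu<1$, add $e$ to $Q$.
4. Perform the retrieval step of Section 4.8.

### 4.5 Insertion and Deletion

Insertions and deletions are handled in the same way. The update is recorded, and one construction at each level is advanced.

The state $\sigma(\ell,s)$ is built during updates $s,\dots,s+2^\ell-1$, and its query budget (Appendix C) is spread evenly over them. Its parent is complete before it starts, and updates after time $s$ do not affect its list. In particular, $\sigma(0,t)$ is complete at time $t$. A run that would exceed a budget halts and stores $\emptyset$ from then on.

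A token is *dead* at time $t$ if its element was deleted during $(s,t]$, where $s$ is the timestamp of the state that created the token. Dead tokens remain in $G$ and are removed only from the output. We write $D$ for the set of dead tokens of $\sigma(0,t)$ at time $t$.

### 4.6 Choice of Labels

**Algorithm 2: Label$(e,G)$**

1. Draw $m=\lceil C\delta^{-4}\log n\rceil$ independent samples $R_1,\dots,R_m$ of $G$.
2. Return the largest $\gamma_j$ with $j\ge1$ that passes the test
$$\frac1m\sum_{r=1}^m\min\{f(e\mid R_r),M\gamma_j\}\ge(1+\delta)\gamma_j .$$
Return $0$ if there is none.

Every label is less than $v$. Labels always use fresh samples and ignore the stored coin outcomes.

**Definition 4.1 (Accurate label).** Let $X=f(e\mid R)$ for a sample $R$ of the current list. The label $g$ is *accurate* if

$$\mathbb E\min\{X,Mg\}\ge g, \tag{2}$$

$$\mathbb E\min\{X,x\}\le(1+5\delta)\max\{g,\gamma_1\}+2\delta^2x\quad\text{for all }x\ge0. \tag{3}$$

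### 4.7 Choice of Prices

**Matchoids.** For each matroid $i$ and each $1\le j\le J$, we keep a step function $z\mapsto I_{ij}(z)$ on $(0,1]$, initially equal to $\emptyset$. Its values are independent sets of $\mathcal M_i$, and their spans grow with $z$. For $e\in N_i$, the set $\{z:e\notin\mathrm{span}_i I_{ij}(z)\}$ is therefore an interval $(0,u_{ij}(e)]$, possibly empty. Define

$$\pi(e)=\sum_{i\in\Gamma(e)}\sum_{j=1}^J\Delta_j\,\big(1-u_{ij}(e)\big).$$

When $(e,\mu,g)$ is appended, consider each $i\in\Gamma(e)$ and each $j$ with $\gamma_j\le g$. Writing $u=u_{ij}(e)$, we add $e$ to $I_{ij}(z)$ for all $z\in((1-\mu)u,\,u]$.

**Matchings.** Each vertex $w$ has a potential $\varphi_w$, initially $0$, and $\pi(e)=\sum_{w\in e}\varphi_w$. When $a$ is appended, set $r_a=g_a-\pi(e_a)$, and then add $\mu_ar_a$ to $\varphi_w$ for each $w\in e_a$.

In both cases, prices never decrease as the list grows.

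### 4.8 Solution Retrieval

**Matchoids.** Give priority to tokens with larger labels, breaking ties by position in $G$. For $A\subseteq G$, let $B_i(A)$ be the greedy basis, in priority order, of the tokens of $A$ with elements in $N_i$. Tokens of the same element are treated as parallel. Define

$$\mathrm{Sel}(A)=\{a\in A:\ a\in B_i(A)\text{ for all }i\in\Gamma(e_a)\}.$$

The elements of $\mathrm{Sel}(A)$ form a feasible set.

Let $\theta_\ell=v/(P2^\ell)$. A state of level $\ell\ge1$ tosses the coin of every token that has label at most $\theta_\ell$ and was not tossed by an ancestor. It stores the set $A$ of all heads so far, together with the bases $B_i(A)$.

A state of level $0$ performs $\lceil C\delta^{-1}\log n\rceil$ independent *trials*. Each trial tosses all remaining coins, adds the heads to a copy of $A$ and its bases, and evaluates $f(\mathrm{Sel}(A)\setminus D)$. The run stores the best of these sets.

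**Matchings.** Only level $0$ acts, with the same number of trials. A trial draws a sample of $G$ and scans it from last to first. It selects each token whose edge is disjoint from those already selected. It then removes $D$ and evaluates the resulting matching. The run stores the best one.

## 5 Theoretical Analysis

Every output is feasible and consists of present elements. Theorems 1.2 and 1.3 therefore follow from the next two theorems. Their proofs use the invariants of Appendix A, which hold with probability at least $1-1/n$ by Lemma A.3.

**Theorem 5.1.** *If the invariants hold, every output is $(\alpha+\epsilon)$-approximate.*

*Proof.* By Lemma C.1, no run halts. Fix a moment at which the optimum is positive, and consider the run with $\mathrm{OPT}\le v<(1+\delta)\mathrm{OPT}$.

An element of an optimal set is absent from this run only if its singleton value is below $\delta v/n$. Hence the current elements of the run contain a feasible set $O$ with

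$$f(O)\ge\mathrm{OPT}-\delta v\ge(1-2\delta)v. \tag{4}$$

By Lemma B.1, a trial in the run's latest level-$0$ state has mean value at least $(1/\alpha-7\delta)v$. By the trial invariant, the stored solution has value at least $(1/\alpha-8\delta)v$. Finally,

$$8\delta\le\frac{\epsilon}{20p^2}\le\frac1\alpha-\frac1{\alpha+\epsilon}.\qquad\blacksquare$$

**Theorem 5.2.** *Every update makes $O(\delta^{-6}\log^4n)$ value queries and $O(p^3\delta^{-9}\log^7n)$ independence queries.*

*Proof.* An update reaches $O(\delta^{-1}\log n)$ runs, and in each it advances at most one construction per level. By the budgets in Appendix C, one run spends $O(TK\delta^{-4}\log n)=O(\delta^{-5}\log^3n)$ value queries. It also spends

$$O\big(TKpJ\log n+(T+\delta^{-1}\log n)\,Pp\log n\big)=O(p^3\delta^{-8}\log^6n)$$

independence queries. $\blacksquare$

## 6 Conclusion

Constant-factor submodular maximization over matroids, matchings and $p$-matchoids with fixed $p$ can be maintained against an adaptive adversary with polylogarithmically many queries per update in the worst case.

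We do not claim that our ratios are optimal. It would be interesting to reach the streaming ratios of [14, 17] with the same guarantees. Non-monotone objectives are another direction: rare but very negative marginal gains are invisible to our labels.

## A Invariants

**Level invariants**

- **Weight invariant.** Every list has $W\le v$.
- **Size invariant.** A state of level $\ell$ has $|L|\le K2^\ell$.
- **Filter invariant.** In $\sigma(\ell,s)$, each $e\in V_s$ is pending, or has a token with $\mu=1$, or was rejected by this state or an ancestor. At level $0$, nothing is pending.
- **Deviation invariant.** In $\sigma(0,t)$, we have $\sum_{a\in D}\mu_ag_a\le\delta v$.
- **Nesting invariant** (matchoids). Each $I_{ij}(z)$ is independent, and its span grows with $z$.

The next two definitions are used only for matchoids.

**Definition A.1 (Capped value).** For a set $B$ of tokens, let

$$\tilde f(B)=\min_{B'\subseteq B}\big\{f(B')+M\,g(B\setminus B')\big\}.$$

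This function appears only in the analysis. It has three properties:

$$\tilde f(B)\le f(B),\qquad 0\le\tilde f(B\cup\{a\})-\tilde f(B)\le Mg_a, \tag{5}$$

$$\tilde f(B)\ge\sum_{a\in B}\min\{f(e_a\mid A_{<a}),Mg_a\}\quad\text{whenever }B\subseteq A. \tag{6}$$

The first follows by taking $B'=B$. For the second, remove $a$ from a minimizer for $B\cup\{a\}$ to get the lower bound, and reuse a minimizer for $B$ to get the upper bound. The third follows from $f(B')=\sum_{a\in B'}f(e_a\mid B'_{<a})\ge\sum_{a\in B'}f(e_a\mid A_{<a})$.

**Definition A.2 (Scenario).** Let $\sigma=\sigma(\ell,s)$ with $\ell\ge1$ have list $G_\sigma$. A *scenario* for $\sigma$ is a pair $(G,D)$ of the following form.

The list $G$ is $G_\sigma$ followed by at most $K2^\ell$ further tokens. Each further token is $(e,\min\{1,c_{\ell'}/\gamma_j\},\gamma_j)$ for some $e\in\mathcal V$, $\ell'<\ell$ and $1\le j\le J$.

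The set $D$ consists of:

- the tokens of $G_\sigma$ that are dead at time $s$;
- the tokens of $G_\sigma$ whose elements lie in some chosen set of at most $3\cdot2^\ell$ elements;
- an arbitrary subset of the further tokens.

Given a scenario, let $\Psi(A)=\tilde f(\mathrm{Sel}(A)\setminus D)$. Let $Y^-(\sigma)$ be the expected value of $\Psi$ on the set of heads, when the coins tossed by the ancestors of $\sigma$ keep their outcomes and all other coins of $G$ are fresh. Define $Y^+(\sigma)$ in the same way, except that the coins tossed by $\sigma$ also keep their outcomes.

**Sampling invariants**

- **Label invariant.** Every label is accurate.
- **Trial invariant.** In each level-$0$ state, the best trial has value at least the mean of a trial minus $\delta v$. The mean is conditioned on the history before the trials.
- **Toss invariant** (matchoids). A state of level $\ell\ge1$ obtains at most $6P2^\ell$ new heads. A trial obtains at most $6P$.
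- **Scenario invariant** (matchoids). For every state $\sigma$ of level at least $1$ and every scenario for it, $Y^+(\sigma)\ge Y^-(\sigma)-\delta v/T$.

**Lemma A.3.** *Against any adaptive adversary, with probability at least $1-1/n$, all invariants hold in all runs throughout the execution.*

The proof is in Appendix D.

## B Approximation guarantee

Assume the invariants. Fix the run and the set $O$ from (4). Let $G$, $D$ and $\pi$ belong to the run's latest state $\sigma(0,t)$. From now on these objects are fixed, and $R$ is a sample of $G$. Write $\pi(O)=\sum_{o\in O}\pi(o)$.

**Lemma B.1.** *The mean value of a trial is at least $(1/\alpha-7\delta)v$.*

*Proof.* We use Lemmas B.3 and B.5 for matchoids, and Lemma B.6 for matchings. In each case they give a number $Z$ such that $W+\beta\pi(O)\le\alpha Z$ and the mean of a trial is at least $Z-2\delta v$.

By (4) and Lemma B.2, $(1-13\delta)v\le(1+5\delta)\alpha Z$. Since $\alpha\ge4$, this gives $Z\ge(1-18\delta)v/\alpha\ge(1/\alpha-5\delta)v$. $\blacksquare$

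The next lemma shows that truncating the marginal gains loses little.

**Lemma B.2.** $f(O)\le W+(1+5\delta)\beta\pi(O)+11\delta v$.

*Proof.* By monotonicity, $f(O)\le\mathbb Ef(R)+\mathbb E[f(R\cup O)-f(R)]$. We bound the two terms separately.

For the first term, let $R'$ contain each token $a$ independently with probability $\delta\mu_a$, independently of $R$. Put $X_a=f(e_a\mid R_{<a})$ and $X'_a=f(e_a\mid R'_{<a})$. These two variables are independent. The label $g_a\ge\gamma_1$ was computed for the distribution of $X_a$. Telescoping $f(R')$ along the list gives

$$\sum_a\delta\mu_a\,\mathbb EX'_a=\mathbb Ef(R')\le v.$$

Now telescope $f(R\cup R')$. Token $a$ is present with probability at most $(1+\delta)\mu_a$, independently of the earlier tokens. Its marginal gain is at most $\min\{X_a,X'_a\}$. Conditioning on $R'$ and applying (3) with $x=X'_a$, we obtain

$$\mathbb Ef(R)\le\mathbb Ef(R\cup R')\le(1+\delta)\sum_a\mu_a\big((1+5\delta)g_a+2\delta^2\,\mathbb EX'_a\big).$$

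The right side is at most $(1+\delta)\big((1+5\delta)W+2\delta v\big)$. Since $W\le v$, this is at most $W+9\delta v$.

For the second term, order $O$ arbitrarily. Let $x_o$ be the marginal gain of $o$ with respect to its predecessors in $O$, so that $\sum_ox_o=f(O)\le v$. By submodularity,

$$f(R\cup O)-f(R)\le\sum_{o\in O}\min\{f(o\mid R),x_o\}.$$

If $o$ has a token with $\mu=1$, its term is zero. Otherwise, by the filter invariant, $o$ was rejected with some label $g$ computed for a prefix of $G$. Prices never decrease, so $g\le\beta\pi(o)$. Passing from the prefix to $G$ can only lower the marginal gain of $o$. By (3), the expected term of $o$ is therefore at most

$$(1+5\delta)\big(\beta\pi(o)+\gamma_1\big)+2\delta^2x_o .$$

Since $|O|\gamma_1\le\delta v$, these bounds sum to at most $(1+5\delta)\beta\pi(O)+2\delta v$. $\blacksquare$

### B.1 Matchoids

Define

$$W_i=\sum_{a:\,e_a\in N_i}\mu_ag_a,\qquad\Phi_i=\sum_j\Delta_j\int_0^1|I_{ij}(z)|\,dz,$$

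$$\Lambda=\sum_i(W_i-\Phi_i),\qquad Z=W-\Lambda .$$

**Lemma B.3.** *We have $W+2\pi(O)\le4pZ$ and $\mathbb E\,g(\mathrm{Sel}(R))\ge Z$.*

*Proof.* Suppose $(e,\mu,g)$ is appended, and let $i\in\Gamma(e)$. Then $W_i$ grows by $\mu\sum_{j:\gamma_j\le g}\Delta_j$, and $\Phi_i$ grows by $\mu\sum_{j:\gamma_j\le g}\Delta_ju_{ij}(e)$. So $\Lambda$ grows by at most $\mu$ times the current price of $e$, which is at most $\mu g/2$. Hence $\Lambda\le W/2$.

The set $O\cap N_i$ is independent, so

$$\sum_{o\in O\cap N_i}\big(1-u_{ij}(o)\big)=\int_0^1|O\cap\mathrm{span}_iI_{ij}(z)|\,dz\le\int_0^1|I_{ij}(z)|\,dz .$$

Multiplying by $\Delta_j$ and summing gives $\pi(O)\le\sum_i\Phi_i\le pW-\Lambda$. Therefore

$$W+2\pi(O)\le(2p+1)W-2\Lambda\le4p(W-\Lambda),$$

where the last inequality is equivalent to $\Lambda\le W/2$.

For the second claim, every token of $R\setminus\mathrm{Sel}(R)$ is missing from the basis of one of its matroids. Thus

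$$\mathbb E\,g(\mathrm{Sel}(R))\ge W-\sum_i\big(W_i-\mathbb E\,g(B_i(R))\big).$$

By Lemma B.4, this is at least $Z$. $\blacksquare$

**Lemma B.4.** *For every $i$, $\mathbb E\,g(B_i(R))\ge\Phi_i$.*

*Proof.* Let $\rho_j$ be the rank in $\mathcal M_i$ of the tokens of $R$ that have elements in $N_i$ and labels at least $\gamma_j$. The greedy basis satisfies $g(B_i(R))=\sum_j\Delta_j\rho_j$. It therefore suffices to prove $\mathbb E\rho_j\ge\int_0^1|I_{ij}(z)|\,dz$ for each $j$.

Let $0=z_0<\dots<z_r=1$ include the endpoints of all intervals on which elements were added to $I_{ij}$. Let $I_h$ be the value of $I_{ij}$ on $(z_{h-1},z_h]$. Each member of $I_h$ was placed there by exactly one token.

Independently for every $h$ and every member of $I_h$, mark that member with probability $q_h=1-z_{h-1}/z_h$. Consider a token that was added on a nonempty interval $((1-\mu)u,u]$. It receives no mark with probability $\prod z_{h-1}/z_h=1-\mu$, where the product runs over the pieces of its interval. Different tokens are marked independently, and all of them have labels at least $\gamma_j$. So $\mathbb E\rho_j$ is at least the expected rank of the marked elements.

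Let $U_h$ be the set of elements marked in the first $h$ pieces, and let $y_h=\mathbb E\,\mathrm{rank}(U_h)$. By the exchange axiom, some set of at least $|I_h|-\mathrm{rank}(U_{h-1})$ members of $I_h$ extends a basis of $U_{h-1}$ to an independent set. Each of these members is marked with probability $q_h$. Hence

$$y_h\ge(1-q_h)\,y_{h-1}+q_h|I_h| .$$

Multiplying by $z_h$ gives $z_hy_h\ge z_{h-1}y_{h-1}+(z_h-z_{h-1})|I_h|$. Summing over $h$ proves the claim. $\blacksquare$

**Lemma B.5.** *For matchoids, the mean value of a trial is at least $Z-2\delta v$.*

*Proof.* Let $\Psi(A)=\tilde f(\mathrm{Sel}(A)\setminus D)$. We first treat a completely fresh sample $R$.

Let $E_a$ be the event that $e_a$ is not spanned, in any of its matroids, by the higher-priority tokens of $R$. Then $a\in\mathrm{Sel}(R)$ exactly when $a\in R$ and $E_a$ holds. Both $\mathbf 1_{E_a}$ and $\min\{f(e_a\mid R_{<a}),Mg_a\}$ are nonincreasing functions of the coins other than that of $a$. By (6), Harris's inequality and (2),

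$$\mathbb E\Psi(R)\ge\sum_{a\notin D}\mu_a\Pr[E_a]\,g_a\ge\mathbb E\,g(\mathrm{Sel}(R))-\sum_{a\in D}\mu_ag_a\ge Z-\delta v .$$

The last step uses Lemma B.3 and the deviation invariant.

We now account for the coins that were tossed early. Let $\sigma_1,\dots,\sigma_h$ be the ancestors of $\sigma(0,t)$ at levels $1,\dots,h$, excluding the empty state at the top. If there are none, a trial uses a fresh sample, and (5) finishes the proof.

Otherwise, the actual pair $(G,D)$ is a scenario for each $\sigma_\ell$. Indeed, by the size invariant, the levels below $\ell$ add fewer than $K2^\ell$ tokens. By (1), fewer than $3\cdot2^\ell$ elements are deleted after the timestamp of $\sigma_\ell$.

For this scenario:

- $Y^-(\sigma_h)=\mathbb E\Psi(R)$;
- $Y^-(\sigma_\ell)=Y^+(\sigma_{\ell+1})$ for $\ell<h$;
- $Y^+(\sigma_1)$ is the mean of $\Psi$ in a trial.

Applying the scenario invariant $h<T$ times gives $Y^+(\sigma_1)\ge Z-2\delta v$. By (5), the value of a trial is at least its $\Psi$-value. $\blacksquare$

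### B.2 Matchings

**Lemma B.6.** *For matchings, let $Z=\sum_a\mu_ar_a$. Then $W+\beta\pi(O)\le\alpha Z$, and the mean value of a trial is at least $Z-\delta v$.*

*Proof.* The acceptance rule gives $r_a\ge(1-1/\beta)g_a=g_a/(1+\sqrt p)$, so $W\le(1+\sqrt p)Z$. Since $O$ is a matching, $\pi(O)\le\sum_w\varphi_w\le pZ$. Thus

$$W+\beta\pi(O)\le(1+\sqrt p+p+\sqrt p)Z=\alpha Z .$$

Let $S\subseteq R$ be the set selected by the backward scan. Whether $a\in S$ depends only on the coins of $a$ and of later tokens. It is therefore independent of $R_{<a}$. By submodularity, (2) and the deviation invariant,

$$\mathbb Ef(S\setminus D)\ge\sum_{a\notin D}\Pr[a\in S]\,\mathbb Ef(e_a\mid R_{<a})\ge\mathbb E\,g(S)-\delta v .$$

By the definition of the potentials, $g_a=r_a+\sum_{b<a}|e_a\cap e_b|\,\mu_br_b$. Using the same independence again,

$$\mathbb E\,g(S)\ge\mathbb E\sum_{a\in S}\Big(r_a+\sum_{b\in R_{<a}:\ e_b\cap e_a\ne\emptyset}r_b\Big)\ge\mathbb E\sum_{b\in R}r_b=Z .$$

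The last inequality holds because each token of $R$ is either selected or meets a later selected token. $\blacksquare$

## C Query complexity

The budget of a state of level $\ell$ is

- $O(2^\ell K\delta^{-4}\log n)$ value queries, and
- $O\big(2^\ell(KpJ+Pp)\log n\big)$ independence queries.

At level $0$, each trial is allowed one more value query and $O(Pp\log n)$ more independence queries.

**Lemma C.1.** *While the invariants hold, no budget is exceeded.*

*Proof.* A state of level $\ell$ examines at most $K2^\ell$ elements. Each label costs $2m=O(\delta^{-4}\log n)$ value queries.

A list has at most one token per element and level, so each $I_{ij}$ has $O(nT)$ pieces. By the nesting invariant, binary search finds $u_{ij}(e)$ with $O(\log n)$ queries. A price thus costs $O(pJ\log n)$ queries. Updating the prices needs no further queries.

To insert a new head $a$ into a greedy basis $B_i$, first test whether $B_i$ spans $e_a$. If it does not, add $a$. If it does, binary search for the shortest prefix of $B_i$, in priority order, that spans $e_a$. The last token $b$ of this prefix has the lowest priority in the circuit of $B_i\cup\{a\}$, apart from possibly $a$. Replace $b$ by $a$ if $a$ has higher priority, and otherwise change nothing.

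A head therefore costs $O(p\log n)$ queries, and the toss invariant bounds the number of heads. Computing $\mathrm{Sel}$ from the bases needs no queries. $\blacksquare$

## D Invariant proofs

**Lemma D.1.** *As long as all labels are accurate, the level invariants hold.*

*Proof.* *Weight.* For a sample $R$ of the list, (2) gives $W\le\sum_a\mu_a\,\mathbb Ef(e_a\mid R_{<a})=\mathbb Ef(R)\le v$.

*Size.* Each pending element of a level-$(\ell+1)$ state has a token with $\mu_ag_a=c_{\ell+1}$. By the weight invariant, there are at most $v/c_{\ell+1}=6T2^\ell/\delta$ such elements. At most $3\cdot2^\ell$ elements are inserted during $(s',s]$. Hence $|L|\le K2^\ell$.

*Filter.* We use induction from the empty state. Every element of $L$ ends in one of the three listed cases. An element of $V_s\setminus L$ belongs to $V_{s'}$ and was not pending in the parent, so it already satisfies one of the other two cases. At level $0$, every new token has $\mu=1$ because $g<v=c_0$.

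*Deviation.* Tokens created at level $0$ are alive. An ancestor of level $\ell\ge1$ creates at most one token per element, and by (1) fewer than $3\cdot2^\ell$ of these tokens die. Their total weight is at most $3\cdot2^\ell c_\ell=\delta v/T$. Now sum over the levels.

*Nesting.* An element $e$ is added only to sets that do not span it, so independence is preserved. Let $z<z'$. If $e$ is added at $z$, then either it is also added at $z'$, or $z'>u_{ij}(e)$ and it is already spanned there. If $e$ is not added at $z$, the span at $z$ is unchanged. In both cases the inclusion of spans is preserved. $\blacksquare$

**Lemma D.2.** *Conditioned on any history before it starts, a call to Label is inaccurate with probability $n^{-\Omega(C)}$.*

*Proof.* Let $y_j=\mathbb E\min\{X,M\gamma_j\}$. We apply Chernoff bounds to the variables $\min\{f(e\mid R_r),M\gamma_j\}/(M\gamma_j)\in[0,1]$.

- If $y_j<\gamma_j$, then $\gamma_j$ passes the test with probability at most $e^{-\delta^2m/(3M)}$.
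- If $y_j>(1+3\delta)\gamma_j$, then it fails with probability at most $e^{-\delta^2m/(2M)}$, because $1+\delta\le(1-\delta)(1+3\delta)$.

Both probabilities are $n^{-\Omega(C)}$. Assume that neither error occurs for any $j$, and let $g=\gamma_j$ be the label, where $0\le j<J$.

Inequality (2) is trivial if $j=0$, and otherwise it holds because $\gamma_j$ passed. Since $\gamma_{j+1}$ failed, we have $y_{j+1}\le(1+3\delta)\gamma_{j+1}$. Markov's inequality then gives $\Pr[X>M\gamma_{j+1}]\le2/M$. Therefore

$$\mathbb E\min\{X,x\}\le y_{j+1}+x\Pr[X>M\gamma_{j+1}]\le(1+3\delta)\gamma_{j+1}+2\delta^2x .$$

As $\gamma_{j+1}\le(1+\delta)\max\{g,\gamma_1\}$, inequality (3) follows. $\blacksquare$

**Lemma D.3.** *Condition on any history before a state starts its tosses or trials, with all labels so far accurate. Then that state violates the toss or trial invariant with probability $n^{-\Omega(C)}$.*

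*Proof.* A coin tossed at level $\ell$ belongs either to one of at most $K2^\ell$ new tokens, or to an inherited token with label above $\theta_{\ell+1}$. The probabilities of the inherited tokens sum to at most $W/\theta_{\ell+1}\le2P2^\ell$. So the expected number of new heads is at most $3P2^\ell$. By a Chernoff bound, it exceeds $6P2^\ell$ with probability at most $e^{-P}$. The same argument applies to each trial, with $\ell=0$.

The value of a trial lies in $[0,v]$. It is therefore at least its mean minus $\delta v$ with probability at least $\delta$. All trials miss this bound with probability at most $(1-\delta)^{C\delta^{-1}\log n}=n^{-\Omega(C)}$. $\blacksquare$

**Lemma D.4.** *Under the same conditioning, a state of level $\ell\ge1$ violates the scenario invariant with probability $n^{-\Omega(C)}$.*

*Proof.* The family of scenarios is determined before the state tosses its coins. A further token is specified by an element, a label, a level and its membership in $D$, so there are $n^{O(1)}$ choices for it. There are at most $(n+1)^{3\cdot2^\ell}$ choices for the set of deleted elements. The number of scenarios is thus $n^{O(K2^\ell)}$, where the implied constant does not depend on $C$.

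Fix a scenario. We claim that for every $A$ and every $a\notin A$,

$$|\Psi(A\cup\{a\})-\Psi(A)|\le pMg_a . \tag{7}$$

Adding $a$ affects only the bases $B_i$ with $i\in\Gamma(e_a)$. Each of them gains no token other than $a$, and loses at most one token, which has lower priority than $a$. So $\mathrm{Sel}(A)\setminus D$ gains at most $a$, and loses at most $p$ tokens, each with label at most $g_a$. Now (7) follows from (5).

Regard $Y^+(\sigma)$ as a function of the coins tossed by $\sigma$. Its mean is $Y^-(\sigma)$. Since it is an average of $\Psi$ over the fresh coins, it also satisfies (7). Expose the coins of $\sigma$ one at a time. In the resulting Doob martingale, the increment for $a$ has absolute value at most $pMg_a\le pM\theta_\ell$, and conditional variance at most $\mu_a(pMg_a)^2$. These variances sum to at most

$$p^2M^2\theta_\ell\sum_{a\in G_\sigma}\mu_ag_a\le p^2M^2\theta_\ell v .$$

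Freedman's inequality with $\lambda=\delta v/T$ gives

$$\Pr\big[Y^+(\sigma)<Y^-(\sigma)-\lambda\big]\le\exp\Big(-\frac{\lambda^2}{3p^2M^2\theta_\ell v}\Big)=\exp\Big(-\frac{\delta^6P2^\ell}{3p^2T^2}\Big)=n^{-\Omega(CK2^\ell)} .$$

A union bound over all scenarios proves the lemma. $\blacksquare$

### D.1 Proof of Lemma A.3

The budgets allow only $n^{O(1)}$ states and calls to Label in the entire execution. The input to each call, and to each batch of tosses or trials, is fixed before its random bits are drawn. Updates that arrive while it is in progress do not change that input. Lemmas D.2–D.4 therefore apply whatever the adversary has seen.

Consider the first violation of a sampling invariant. Up to that point, the level invariants hold by Lemma D.1. A union bound over the $n^{O(1)}$ possible first violations gives total probability at most $n^{O(1)-\Omega(C)}$, which is at most $1/n$ for large enough $C$. $\blacksquare$
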